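\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\Box$\medskip}

\newcommand{\makeheap}{\mbox{\it make-heap}}
\newcommand{\findmin}{\mbox{\it find-min}}
\newcommand{\hinsert}{\mbox{\it insert}}
\newcommand{\meld}{\mbox{\it meld}}
\newcommand{\decreasekey}{\mbox{\it decrease-key}}
\newcommand{\hdelete}{\mbox{\it delete}}
\newcommand{\deletemin}{\mbox{\it delete-min}}
\newcommand{\rank}{\mathit{rank}}

\begin{document}

\title{Hollow Heaps by Counting Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The hollow heap of Hansen, Kaplan, Tarjan, and Zwick matches the amortized bounds of the Fibonacci heap: $O(\log n)$ time for a deletion from a heap of $n$ items, and $O(1)$ time for every other operation. We give a simpler proof of this theorem, for the same data structure and with the same bounds on ranks and links. The original proof maintains a forest of virtual trees alongside the dag (directed acyclic graph) that represents the heap. We just count the nodes of each rank. One inequality among these counts bounds both the largest rank and the number of links.
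\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{heap} maintains a collection of \emph{items} that carry \emph{keys} from a totally ordered set. We consider the usual operations:

\begin{description}
\item[$\makeheap()$:] Create a heap with no items.
\item[$\findmin(h)$:] Report an item of $h$ whose key is smallest, if $h$ has any items.
\item[$\hinsert(e,k,h)$:] Add the new item $e$ to $h$, giving it key $k$.
\item[$\meld(h_1,h_2)$:] Replace two heaps that share no items by their union.
\item[$\decreasekey(e,k,h)$:] Lower the key of item $e$ of $h$ to $k$.
\item[$\hdelete(e,h)$:] Remove item $e$ from $h$.
\item[$\deletemin(h)$:] Apply \hdelete\ to the item reported by $\findmin(h)$.
\end{description}

An operation on an item already in a heap receives a pointer to that item. We call the last two operations \emph{deletions}. Time bounds are \emph{amortized} if their sum bounds the running time of every sequence of operations that starts with no heaps. We read $O(\log n)$ as $O(1+\log n)$.

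The Fibonacci heap of Fredman and Tarjan~\cite{FT87} was the first structure to take $O(\log n)$ amortized time per deletion and $O(1)$ per other operation. Later ones include rank-pairing heaps~\cite{HST11}, quake heaps~\cite{Chan13}, and strict Fibonacci heaps~\cite{BLT12}, whose bounds hold in the worst case. The search for simple heaps continues~\cite{BIRW26,TX26}, although these recent designs do not achieve constant time for \decreasekey.

Hansen, Kaplan, Tarjan, and Zwick~\cite{HKTZ17} obtained the Fibonacci heap bounds with the \emph{hollow heap}. In its main, \emph{two-parent} version, a \decreasekey\ moves the item to a new node and makes the old node a child of the new one, without detaching it from its existing parent. The heap is therefore a dag. This simplifies the algorithm but obstructs the classical analysis, which shows that a node of high rank has many descendants. In a dag, two nodes being linked may share descendants, so their sizes do not add.

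The analysis in \cite[Section~4]{HKTZ17}, the only one we know of, recovers a forest.\footnote{Section and theorem numbers for \cite{HKTZ17} refer to the arXiv version.} It defines \emph{virtual parents}, which are reassigned as the operations proceed. It shows that the nodes that have held a given item form a path that behaves as a stack, and deduces that roots have no virtual parents. It then establishes an invariant on the ranks of virtual children, counts virtual descendants, and defines a potential in terms of the virtual forest.

We show that all of this can be replaced by a count. Let $n_r$ be the number of nodes of rank $r$ in a heap. A node of rank greater than $r$ either climbed past $r$, and still has a child of rank $r$, or was created above $r$, and still has a child of rank greater than $r+2$. No child serves two parents in the same role. Hence
\[
\sum_{i>r} n_i \;\le\; n_r+\sum_{i>r+2} n_i, \qquad\text{that is,}\qquad n_r\;\ge\; n_{r+1}+n_{r+2},
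\]
and so ranks are logarithmic. The same count shows that the ranks of the nodes holding items sum to at most the number of nodes, and this bounds the number of links. The proof looks only at the arcs of the actual dag, and never at a path or a set of descendants.

All the data structures and rebuilding rules below are from~\cite{HKTZ17}, as is the charging of the destruction of a node to its creation. Two other ingredients have precedents. Counting nodes by rank is familiar from the analysis of set union~\cite{Tarjan75} and from quake heaps~\cite{Chan13}, which store the number of nodes at each level and restructure to force these numbers to decay. Paying for links with the sum of the ranks is implicit in the potential that Kaplan, Tarjan, and Zwick~\cite{KTZ14} use for Fibonacci heaps. They rely on each node having at least as many children as its rank, which is false in a two-parent hollow heap. Our contribution is the counting argument of Lemmas~\ref{lem:invariant} and~\ref{lem:count} and its use for both halves of the analysis.

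Four sections follow. Section~\ref{sec:two} describes two-parent hollow heaps and gives their complete analysis in terms of the number of nodes. Section~\ref{sec:one} carries it over to the one-parent and multi-root versions. Section~\ref{sec:rebuild} adds rebuilding, which yields bounds in terms of the number of items. Together these sections prove Theorems~2.4, 3.4, 4.8, and~5.1 of~\cite{HKTZ17}, without assuming any result of that paper. Section~\ref{sec:variants} treats other rules for setting ranks.

\section{Two-parent hollow heaps}\label{sec:two}

Each item is held by a \emph{node}. A node $u$ has a key and a non-negative integer rank $u.\rank$. It is \emph{full} while it holds an item, in which case its key is that of the item. When the item leaves, the node becomes \emph{hollow} for good, and keeps its key. Arcs lead from \emph{parents} to \emph{children}, and a \emph{root} is a node without parents. We write $n$ for the number of items in a heap and $N$ for its number of nodes. Between operations, a non-empty heap has one root, through which it is accessed.

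To \emph{link} two full roots, compare their keys and make the one with the smaller key, the \emph{winner}, the \emph{first parent} of the other, the \emph{loser}. Ties are broken arbitrarily. A \emph{ranked} link is allowed only between roots of equal rank, and adds one to the rank of the winner. An \emph{unranked} link is allowed between any two full roots, and changes no rank.

A \makeheap\ returns a heap with no nodes, and a \findmin\ reports the item in the root. A \meld\ does an unranked link of the two roots, unless one of the heaps is empty. An \hinsert\ puts the item in a new node of rank $0$ and melds this node with the heap. The remaining operations are as follows, where $u$ is the node holding $e$.

\begin{description}
\item[$\decreasekey(e,k,h)$:] If $u$ is the root, just set its key to $k$.\footnote{The analysis in this section does not depend on this shortcut. Without it, $v$ is created as usual and becomes the new root.} Otherwise, move $e$ to a new node $v$ with key $k$ and rank $\max\{0,u.\rank-2\}$, make $v$ the \emph{second parent} of $u$, and do an unranked link of $v$ with the root of $h$.

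\item[$\hdelete(e,h)$:] Remove $e$ from $u$. If $u$ is not the root, stop. Otherwise:
\begin{enumerate}
\item While some root is hollow, destroy it and the arcs leaving it.
\item While two roots have equal rank, do a ranked link of them.
\item While there are two roots, do an unranked link of them.
\end{enumerate}
\end{description}

\begin{theorem}\label{thm:correct}
After each operation, every non-empty heap is a dag with a single root, and this root holds an item of minimum key.
\end{theorem}

\begin{proof}
Every new arc leaves a node that has no parent, so it closes no cycle. Keys are non-decreasing along every new arc, and only the key of a root is ever lowered, so keys remain non-decreasing along all arcs. No full node is destroyed, and each operation leaves a non-empty heap with one root, which is full. Every node is reachable from this root, which therefore has minimum key.
\end{proof}

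The analysis uses two facts about the algorithm.

\begin{itemize}
\item[(A)] \emph{A node has at most one first parent, and at most one second parent. If it has a second parent, it is hollow.} Indeed, only a root can lose a link, and a node receives a second parent only at the moment it becomes hollow.
\item[(B)] \emph{As long as a node exists, it keeps all its children, and their ranks do not change.} Indeed, an arc is removed only with its parent end, and only a root can be destroyed or change rank.
\end{itemize}

These facts hold in the middle of a deletion as well as between operations, and so do the next three statements.

\begin{lemma}\label{lem:invariant}
Let $r\ge0$. A node $v$ of rank greater than $r$ is either the first parent of a node of rank $r$ or the second parent of a node of rank greater than $r+2$.
\end{lemma}

\begin{proof}
If $v$ was created with rank at most $r$, then at some time its rank rose from $r$ to $r+1$, and it became the first parent of a node of rank $r$. Otherwise, $v$ was created by a \decreasekey, as the second parent of a node $u$ with $u.\rank-2>r$. In both cases, by~(B), $v$ still has this child, and the rank of the child is unchanged.
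\end{proof}

Let $n_r$ be the number of nodes of rank $r$, full or hollow, in a given heap.

\begin{lemma}\label{lem:count}
For every $r\ge0$,
\[
n_r\;\ge\;\#\{\text{full nodes of rank greater than }r\}+\#\{\text{hollow nodes of rank }r+1\text{ or }r+2\}.
\]
\end{lemma}

\begin{proof}
Let $H$ be the number of hollow nodes of rank greater than $r+2$. By~(A), at most $n_r$ nodes satisfy the first alternative of Lemma~\ref{lem:invariant}, and at most $H$ satisfy the second. So at most $n_r+H$ nodes have rank greater than $r$. The right-hand side counts all such nodes except the $H$ hollow ones of rank greater than $r+2$.
\end{proof}

Let $\phi=(1+\sqrt5)/2$, so that $1+1/\phi=\phi$.

\begin{corollary}\label{cor:ranks}
In a heap of $N$ nodes, {\rm(i)} no rank exceeds $\log_\phi N$, and {\rm(ii)} the ranks of the full nodes sum to at most $N$.
\end{corollary}

\begin{proof}
(i) Lemma~\ref{lem:count} gives $n_r\ge n_{r+1}+n_{r+2}$. Thus $a_r=n_r+n_{r+1}/\phi$ satisfies $a_r\ge\phi\, n_{r+1}+n_{r+2}=\phi\, a_{r+1}$. If some node has rank $R$, then $N\ge a_0\ge\phi^R a_R\ge\phi^R$.

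(ii) Sum Lemma~\ref{lem:count} over all $r\ge0$. The left-hand sides add up to $N$, and a full node of rank $s$ is counted $s$ times on the right.
\end{proof}

To implement the structure, store with each node its number of parents and a list of pointers to its children. Each operation other than a deletion then takes $O(1)$ time in the worst case. Step~1 of a deletion keeps the hollow roots on a list, and spends $O(1)$ time per node destroyed and per arc removed. Step~2 puts the full roots one at a time into a scratch array indexed by rank. When it finds a slot occupied, it empties the slot, does a ranked link, and continues with the winner. Step~3 scans and clears the array up to the largest rank used. By Corollary~\ref{cor:ranks}(i), a deletion on a heap of $N$ nodes takes $O(\log N)$ time, plus $O(1)$ per link, per node destroyed, and per arc removed.

\begin{theorem}\label{thm:main}
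In a two-parent hollow heap, a deletion takes $O(\log N)$ amortized time, where $N$ is the number of nodes when it begins. Every other operation takes $O(1)$ time, both amortized and in the worst case.
\end{theorem}

\begin{proof}
Consider a sequence with $I$ insertions and $D$ \decreasekey\ operations, and let $L$ be the sum of $\log_\phi N$ over its deletions. At most $I+D$ nodes are created, so at most $I+D$ are destroyed. Each arc removed was added by a link or by a \decreasekey. It is thus enough to count links.

An operation other than a deletion does at most one unranked link. A deletion does at most $\log_\phi N$, since Step~3 starts with roots of distinct ranks.

To count ranked links, let $S$ be the sum of the ranks of the full nodes in all heaps. A ranked link raises $S$ by one. A \decreasekey\ lowers it by at most two. Removing an item lowers it by at most $\log_\phi N$, by Corollary~\ref{cor:ranks}(i). Nothing else changes $S$. Initially $S=0$, and at the end $S\le I+D$, by Corollary~\ref{cor:ranks}(ii). Hence the number of ranked links is at most
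\[
(I+D)+2D+L\;=\;I+3D+L .
\]
The total time is therefore $O(1)$ per operation plus $O(L)$.
\end{proof}

\noindent{\bf Remark:} The rank bound $\log_\phi N$ and the bound $I+3D+L$ on ranked links are the ones that the analysis in~\cite{HKTZ17} gives. Our proof does not need Step~1 to finish before Step~2 starts, so it also applies to the compact implementation in \cite[Section~6]{HKTZ17}, which interleaves them.

\section{One-parent and multi-root hollow heaps}\label{sec:one}

There are two independent ways to modify the structure, which give four versions in all.

A \emph{one-parent} hollow heap has no second parents. Call a child \emph{ranked} if the last link it lost was ranked. A \decreasekey\ does not make $u$ a child of $v$. Instead, it transfers to $v$ those ranked children of $u$ whose rank is less than $v.\rank$. It may transfer unranked children too. Keys remain non-decreasing along arcs, because the key of $v$ is less than that of $u$. The following invariant, from~\cite{HKTZ17}, takes the place of Lemma~\ref{lem:invariant}:

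\begin{quote}
The ranked children of a full node of rank $s$ have ranks $0,1,\ldots,s-1$, one of each. A hollow node of rank $s$ has a ranked child of rank $s-1$ if $s\ge1$, and one of rank $s-2$ if $s\ge2$.
\end{quote}

To verify it, note that a ranked link gives a winner of rank $s$ a ranked child of rank $s$. A \decreasekey\ gives $v$ the ranked children it needs and leaves $u$ the top two, or all of them if there are fewer. Removing an item moves no children, and a child never changes rank. If each node keeps its ranked children on a separate list, latest first, then the transfer consists of splitting this list after its second entry, and takes $O(1)$ time.

A \emph{multi-root} hollow heap does no unranked links. It keeps its roots on a circular list, with a pointer to the \emph{minimum node}, a full root of minimum key. Where an \hinsert, \meld, or \decreasekey\ would do an unranked link, it concatenates root lists and updates the pointer with one comparison. A \decreasekey\ at any root changes the key in place and updates the pointer. A deletion stops after removing the item unless the item was in the minimum node. In that case it applies Steps~1 and~2 to all the roots, and then scans the remaining roots for the new minimum node.

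\begin{theorem}\label{thm:versions}
Corollary~\ref{cor:ranks} and Theorem~\ref{thm:main} hold for all four versions of hollow heaps.
\end{theorem}

\begin{proof}
In the two-parent versions, the proofs of Lemmas~\ref{lem:invariant} and~\ref{lem:count} apply as written, since they do not use the number of roots. In the one-parent versions, the invariant gives a child of rank $r$ to each node counted on the right-hand side of Lemma~\ref{lem:count}. These children are distinct, so that lemma holds again. Corollary~\ref{cor:ranks} follows from it.

Ranks change in the same way in all versions, and a transfer of children does not change the number of arcs. The only new cost is that of examining the root list in a multi-root deletion. Each root on the list is destroyed, loses a ranked link, or is among the at most $1+\log_\phi N$ roots that remain. So the proof of Theorem~\ref{thm:main} accounts for this cost as well.
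\end{proof}

\section{Rebuilding}\label{sec:rebuild}

To replace $N$ by $n$ in the bounds, fix a constant $c>1$ and maintain both numbers for each heap. To \emph{check} a heap, test whether $N>cn$, and if so \emph{rebuild} it: discard all arcs and all hollow nodes, reset the rank of each full node to $0$, and meld the resulting one-node heaps. There are at most $2N$ arcs, so rebuilding takes $O(N)$ time. Any other $O(N)$-time method that leaves a valid heap of full nodes, each with rank $0$ and at most one parent, will do equally well; we regard its arcs as coming from unranked links. This includes the comparison-free method of \cite[Section~5]{HKTZ17}.

\begin{theorem}\label{thm:rebuild}
Under each of the following policies, a deletion from a hollow heap of $n$ items takes $O(\log n)$ amortized time, and every other operation takes $O(1)$ amortized time.
\begin{itemize}
\item[{\rm(a)}] In any version, check before each deletion. Then the operations other than deletions take $O(1)$ time in the worst case.
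\item[{\rm(b)}] In any version, check after each operation. Then a heap occupies $O(n)$ space.
\item[{\rm(c)}] In a multi-root version, check after each deletion. Then both the worst-case bound of {\rm(a)} and the space bound of {\rm(b)} hold.
\end{itemize}
\end{theorem}

\begin{proof}
A rebuilt heap is one that insertions alone could have produced, apart from the arrangement of its unranked links. So Lemma~\ref{lem:count} and Corollary~\ref{cor:ranks} remain valid: in Lemma~\ref{lem:invariant}, treat a node whose rank was reset as created with rank $0$ at that time.

Let $M$ be the sum of $N$ over all rebuildings. A rebuilding destroys $N-n>(1-1/c)N$ nodes, and at most $I+D$ nodes are ever destroyed, so $M=O(I+D)$. Together, the rebuildings take $O(M)$ time and add at most $M$ arcs. By Corollary~\ref{cor:ranks}(ii), they lower $S$ by at most $M$. They therefore add only $O(I+D)$ to the total time in the proof of Theorem~\ref{thm:main}.

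It remains to compare $N$ with $n$. Under~(a), $N\le cn$ just after the check that precedes each deletion. Under~(b), $N\le cn$ after every operation. Under~(c), we claim that $N\le cn+\rho$ after every operation, where $\rho\le n$ is the number of full roots. The check ensures this after a deletion. An \hinsert\ or \meld\ preserves it, since neither does a link. A \decreasekey\ either changes none of $N$, $n$, and $\rho$, or adds one to both $N$ and $\rho$. Thus in every case a deletion takes $O(\log N)=O(\log n)$ amortized time, and in cases (b) and (c) the space is $O(N)=O(n)$. In cases (a) and (c), only deletions cause rebuilding, so the worst-case bounds of the other operations are unaffected.
\end{proof}

\section{Variants}\label{sec:variants}

The count also explains why \decreasekey\ subtracts $2$ from the rank. Suppose that it subtracts a constant $j\ge1$ instead, giving the new node rank $\max\{0,u.\rank-j\}$. Lemma~\ref{lem:invariant} then holds with $r+j$ in place of $r+2$. In a one-parent heap, a hollow node keeps its $j$ ranked children of highest rank, or all of them if it has fewer. In both cases Lemma~\ref{lem:count} holds with hollow nodes of ranks $r+1,\ldots,r+j$, and so
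\[
n_r\;\ge\;n_{r+1}+\cdots+n_{r+j}.
\]
For $j\ge2$, Corollary~\ref{cor:ranks} follows as before. A \decreasekey\ lowers $S$ by at most $j$, so there are at most $I+(j+1)D+L$ ranked links, and all the asymptotic bounds above remain true. This is the positive part of \cite[Theorem~7.1]{HKTZ17}.

For $j=1$, the displayed inequality no longer forces the counts to decay geometrically. The proof must fail here: the negative part of the same theorem, which we do not reprove, shows that this variant is inefficient.

\end{document}
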